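\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\Ii}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{\bf Negative Lyapunov exponents and functional dependence for nonlinear autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

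\begin{document}
\maketitle

\begin{abstract}
We study autoregressions $X_t=r(X_{t-1})+\eps_t$ in $\R^d$ which are ergodic by a drift condition but need not be contractive. We show that a negative top Lyapunov exponent makes the stationary solution a causal function of its own innovations, with geometrically decaying functional dependence measure. For first-order models, this answers two questions of Doukhan and Truquet. On the real line, $r$ may be piecewise Lipschitz with finitely many jumps. In higher dimensions we cover threshold models, analytic $r$, and continuously differentiable $r$ with a dense set of regular points. The main step is to show that trajectories which fail to merge produce translational tilings of $\R^d$, and that the arithmetic of these tilings contradicts the drift condition.
\end{abstract}

\section{Introduction}\label{sec_intro}

The functional dependence measure of \cite{wu} is a standard tool in the asymptotic theory of time series. It requires that the process is a causal function of i.i.d.\ variables. For a recursively defined model, one would like these to be the innovations of the model itself. This is known to work if the recursion contracts on average, uniformly over the state space (cf.\ \cite{barnsley}, \cite{elton}, \cite{df} and \cite{wushao}), or if its local Lipschitz constants decay geometrically in expectation (cf.\ \cite{steinsaltz}).

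Ergodicity holds under much weaker conditions. A drift condition and a positive innovation density suffice (cf.\ \cite{mt}), and they allow the recursion to have jumps and strongly expanding regions. However, they only control the law of the process. They do not describe two trajectories which are driven by the same innovations.

This question is studied for random dynamical systems under the name of synchronization. A negative top Lyapunov exponent makes nearby trajectories merge, but there may still be several attracting trajectories (cf.\ \cite{lejan}, \cite{baxendale}; see also the examples in \cite{sv}). The general synchronization theorems in \cite{fgs}, \cite{newman} and \cite{gs} therefore contain a second, global hypothesis, which says that distant points can be brought together. For monotone maps, the order structure can be used instead (cf.\ \cite{ms}).

Recently, Doukhan and Truquet \cite{dt} showed that a smooth and uniformly ergodic autoregression on the real line may have no representation in its own innovations with summable functional dependence measure. In their examples the Lyapunov exponent is positive. They posed two open problems:
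\begin{itemize}
\item Is a negative Lyapunov exponent sufficient for such a representation, without global contraction?
\item Can the functional dependence measure be used with the natural innovations in models whose ergodicity comes from a drift condition, such as threshold autoregressions?
\end{itemize}

We answer both questions for the model
\begin{equation}\label{model}
X_t=r(X_{t-1})+\eps_t,
\end{equation}
where $r:\R^d\to\R^d$ is Borel measurable and $\eps_t$, $t\in\Z$, are i.i.d. The setting of \cite{dt} is $d=1$. By the stationary solution we mean the stationary Markov chain \eqref{model}, in which $\eps_t$ is independent of $X_{t-1},X_{t-2},\dots$. It has a \emph{natural representation} if
\begin{equation}\label{rep}
X_t=\Psi(\eps_t,\eps_{t-1},\dots)\quad\text{a.s.}
\end{equation}
for some measurable $\Psi$. In that case, let $X_k^*$ be obtained from $X_k$ by replacing $\eps_0$ with an independent copy $\eps_0^*$. The functional dependence measure of order $\nu>0$ is
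\[
\delta_\nu(k):=\big(\E|X_k-X_k^*|^\nu\big)^{1/\nu}.
\]
The top Lyapunov exponent of the stationary solution is
\begin{equation}\label{lyap}
\lambda:=\lim_{t\to\infty}\frac1t\log\big\|Dr(X_{t-1})\cdots Dr(X_0)\big\|.
\end{equation}

The paper contributes
\begin{itemize}
\item a proof that $\lambda<0$ implies \eqref{rep} and geometric decay of $\delta_\nu(k)$, with no hypothesis on the joint motion of two trajectories,
\item the converse for piecewise smooth models on the real line, and
\item a tiling argument which excludes multiple attracting trajectories in every dimension.
\end{itemize}

Section \ref{sec_main} contains the main result, Theorem \ref{thm_main}, and a discussion of its assumptions. Its two ingredients are presented in Sections \ref{sec_crit} and \ref{sec_prox}. Examples follow in Section \ref{sec_ex}, and Section \ref{sec_concl} lists what remains open. The longer proofs are given in full in the Appendix.

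Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the associated operator norm. We write $a\wedge b=\min\{a,b\}$, $e(x)=\exp(2\pi i x)$ and $\tau_w(x)=x+w$. The solution of \eqref{model} with $X_0=x$ is denoted by $X_t(x)$. Constants $C$ may change from line to line.

\section{A natural representation without contraction}\label{sec_main}

The following conditions are in force throughout.

\begin{assum}\label{ass1}
\begin{enumerate}
\item[(i)] $\eps_0$ has a Lebesgue density $f_\eps$ which is bounded away from zero on compact sets, and $\E|\eps_0|^q<\infty$ for some $q\in(0,1]$.
\item[(ii)] There are $\theta\in(0,1)$, $b\ge0$ and a Lipschitz function $V$ on $\R^d$, with $V(x)\ge|x|$ and $V(ax)=aV(x)$ for $a\ge0$, such that
\[
V(r(x))\le\theta V(x)+b,\qquad x\in\R^d.
\]
\item[(iii)] $r$ is differentiable almost everywhere. There are $L\ge1$ and $\kappa>0$ such that $\|Dr\|\le L$ almost everywhere and
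\begin{equation}\label{jump}
\IP\big(|r(z+\eps_0+u)-r(z+\eps_0)|>L|u|\big)\le L|u|^\kappa,\qquad z,u\in\R^d.
\end{equation}
\end{enumerate}
\end{assum}

Part (iii) holds for every Lipschitz function, whatever its Lipschitz constant. It also allows jumps, provided that two nearby points are unlikely to fall on different sides of one.

By (i) and (ii), compact sets are small and $1+V^q$ satisfies a geometric drift condition. Hence \eqref{model} has a unique invariant law $\mu$, and $\int|x|^q\,d\mu(x)<\infty$ (cf.\ \cite[Chapter 15]{mt}). The stationary solution is ergodic, and $\mu$ has a positive Lebesgue density. By the subadditive ergodic theorem \cite{kingman}, the limit \eqref{lyap} exists a.s.\ and is a constant in $[-\infty,\log L]$.

We need one further regularity condition on $r$.

\begin{assum}\label{ass2}
At least one of the following statements is true.
\begin{enumerate}
\item[(a)] $d=1$, and $r$ has at most finitely many discontinuities.
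\item[(b)] For each $u\ne0$ there is $z\in\R^d$ such that $r$ is continuous at $z+lu$ for all large $l\in\N$, and $r(z+(l+1)u)-r(z+lu)$ converges as $l\to\infty$.
\item[(c)] $r$ is real analytic.
\item[(d)] $r$ is continuously differentiable, and $\{x:\det Dr(x)\ne0\}$ is dense in $\R^d$.
\end{enumerate}
\end{assum}

\begin{thm}\label{thm_main}
Let Assumptions \ref{ass1} and \ref{ass2} hold. Then $\lambda<0$ if and only if there are $s\in(0,q)$, $\gamma\in(0,1)$ and $C>0$ such that for all $x,x'\in\R^d$ and $t\ge1$,
\begin{equation}\label{gmc}
\E|X_t(x)-X_t(x')|^s\le C\gamma^t\,|r(x)-r(x')|^s\,(1+|x|+|x'|)^{q-s}.
\end{equation}
In this case the stationary solution has a natural representation \eqref{rep}. Moreover, if $0<\nu<\nu'$ and $\E|\eps_0|^{\nu'}<\infty$, then $\delta_\nu(k)=O(\gamma_\nu^k)$ for some $\gamma_\nu\in(0,1)$.
\end{thm}

The proof has two parts. Theorem \ref{thm_crit} derives \eqref{gmc} from $\lambda<0$ and a global property called proximality. Theorem \ref{thm_prox} shows that proximality holds automatically. On the real line, the sign of $\lambda$ also characterizes geometric decay of $\delta_\nu(k)$.

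\begin{cor}\label{cor_line}
Let $d=1$, let Assumption \ref{ass1}(i),(ii) hold, and let $f_\eps$ be bounded. Suppose that finitely many thresholds divide $\R$ into open intervals, on each of which $r$ has a bounded and H\"older continuous derivative. Let $0<\nu<\nu'$ and $\E|\eps_0|^{\nu'}<\infty$. Then a natural representation with geometrically decaying $\delta_\nu(k)$ exists if and only if
\[
\int\log|r'(x)|\,d\mu(x)<0.
\]
\end{cor}

\subsection{Discussion of the assumptions}

Assumption \ref{ass2} cannot simply be dropped. In \cite[Section 2.1]{dt}, $r$ is a step function which alternates between $0$ and $h$ on successive intervals of length $h$, and no natural representation exists. With Gaussian innovations, this model satisfies Assumption \ref{ass1} and has $\lambda=-\infty$.

The additive form of the noise also matters: for general smooth random maps of the line, the first question of \cite{dt} has a negative answer. Consider
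\[
X_t=\eps_t\tanh(X_{t-1})\quad\text{on }\R\setminus\{0\},
\]
with centered Gaussian $\eps_t$ such that $\E\log|\eps_0|>0$. For small $\eta>0$ we have $\E|\eps_0|^{-\eta}<1$ and $|\tanh x|^{-\eta}\le|x|^{-\eta}+1$. So $|x|^{-\eta}+|x|$ is a drift function, and there is a unique invariant law on $\R\setminus\{0\}$. It is symmetric. By stationarity, $\E\log|\eps_0|=\E\log(X_0/\tanh X_0)$, so the Lyapunov exponent is
\[
\E\log|\eps_1\tanh'(X_0)|=\E\log\frac{2X_0}{\sinh(2X_0)}<0.
\]
But $(-X_t,\eps_t)_{t\in\Z}$ has the same law as $(X_t,\eps_t)_{t\in\Z}$, so $X_0$ is not a function of the innovations.

\subsection{Comparison with earlier results}

Every map $x\mapsto r(x)+\eps_t$ has the same Lipschitz constant as $r$. For the Euclidean metric, the condition of \cite{df} therefore asks that $r$ be a strict contraction. The conditions of \cite{wushao} and \cite{steinsaltz} are more flexible. They assume that a moment of the distance between trajectories, or of the local Lipschitz constant of the iterates, decays geometrically. In Theorem \ref{thm_main}, a bound of this type is the conclusion, and the hypothesis $\lambda<0$ concerns a single stationary trajectory.

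The closest results on synchronization are \cite{newman} and \cite{gs} for compact state spaces, and \cite{fgs}. They combine local stability with a global hypothesis, and Theorem \ref{thm_crit} is a result of the same kind. The new point is that the global hypothesis can be removed. This step uses the drift condition and fails on compact groups. For instance, on $\R/\Z$ the maps $x\mapsto x+a\sin(4\pi x)+\eps_t$ with uniform $\eps_t$ and small $a\neq0$ have a negative exponent, but they keep antipodal points antipodal.

\section{A criterion for geometric contraction}\label{sec_crit}

It is convenient to add the noise before applying $r$. Put
\[
Y_0(y):=y,\qquad Y_t(y):=r(Y_{t-1}(y)+\eps_t),
\]
so that
\begin{equation}\label{xy}
X_t(x)=Y_{t-1}(r(x))+\eps_t.
\end{equation}
Let $P\phi(y,y'):=\E\phi(Y_1(y),Y_1(y'))$ be the transition operator of the two-point motion. Translates of a measurable function converge locally in measure, and $\eps_1$ has a density. Thus $y\mapsto Y_1(y)$ is continuous in probability, and $P$ preserves bounded continuous functions even if $r$ has jumps.

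Put $U:=1+V^q$. By Assumption \ref{ass1}(i),(ii) and subadditivity of $a\mapsto a^q$, there is $K\ge1$ with
\begin{equation}\label{drift}
\E U(Y_t(y))\le\theta^{qt}U(y)+K,\qquad t\ge0,\ y\in\R^d.
\end{equation}
The first lemma turns $\lambda<0$ into a contraction near the diagonal. Small powers of the distance were used in this way for stochastic flows in \cite{bs}. Weighted and truncated distances appear in \cite{hsv}.

\begin{lem}\label{lem_local}
Let Assumption \ref{ass1} hold and let $\lambda<0$. There are $m\in\N$, $\rho\in(0,1]$ and $\sigma>0$ with $2\sigma<q\wedge\kappa$ such that
\[
\Delta(y,y'):=1\wedge\big(\rho^{-\sigma}|y-y'|^\sigma U(y)^{1/2}\big)
\]
satisfies $P^m\Delta\le\Delta/2$ on $\{\Delta<1\}$. In particular, $P^m\Delta\le\Delta$ everywhere.
\end{lem}

\begin{defi}
The model \eqref{model} is \emph{proximal} if for all $y,y'\in\R^d$ and $\eta>0$ there is $t\ge0$ with $\IP(|Y_t(y)-Y_t(y')|<\eta)>0$.
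\end{defi}

\begin{thm}\label{thm_crit}
Let Assumption \ref{ass1} hold. If $\lambda<0$ and the model is proximal, then \eqref{gmc} holds.
\end{thm}

The proof adapts the argument for the weak Harris theorem of \cite{hms}.

\section{Proximality}\label{sec_prox}

\begin{thm}\label{thm_prox}
Let Assumptions \ref{ass1} and \ref{ass2} hold and let $\lambda<0$. Then the model is proximal.
\end{thm}

\subsection{Shrinking the difference in one step}

If two trajectories differ by $u$, their next difference is $r(x+u)-r(x)$, where $x$ can be chosen freely through the innovation. Long averages of these increments along a ray in direction $u$ telescope, so the drift condition makes them smaller than $u$ in terms of $V$. In cases (a) and (b), a single increment has the same property.

\begin{lem}\label{lem_step}
Under Assumption \ref{ass1} and Assumption \ref{ass2}(a) or (b), the model is proximal.
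\end{lem}

This argument fails for oscillating $r$ when $d\ge2$. If $r(x)=a(\cos x_1,\sin x_1)$, then $|r(x+u)-r(x)|=2|a\sin(u_1/2)|$ for every $x$, and this may be much larger than $|u|$.

\subsection{Basins and tilings}\label{sec_tiling}

In this subsection, Assumption \ref{ass1} holds, $r$ is Lipschitz and $\lambda<0$. Note that $r$ is Lipschitz in cases (c) and (d).

Fix a sequence $\omega\in(\R^d)^\N$ of innovations. Two points $x,x'$ \emph{merge} if $|X_t(x)-X_t(x')|\to0$ when the recursion is driven by $\omega$. This is an equivalence relation. Its classes of positive $\mu$-measure are the \emph{basins} of $\omega$. The next lemma is a counterpart of Le Jan's theorem \cite{lejan}. Its proof follows Friedman's maximal weight argument for the road coloring problem \cite{friedman}.

\begin{lem}\label{lem_basins}
There is $n\in\N$ such that almost every $\omega$ has exactly $n$ basins, each of $\mu$-measure $1/n$.
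\end{lem}

Our aim is to show that $n=1$. For $t\ge0$, let $\sG_t$ be the set of maps
\[
g_w:=\tau_{w_t}\circ r\circ\tau_{w_{t-1}}\circ\dots\circ r\circ\tau_{w_0},\qquad w\in(\R^d)^{t+1},
\]
in which $r$ occurs $t$ times. Then $\sG:=\bigcup_t\sG_t$ is a semigroup. It acts on configurations $Q=(q_1,\dots,q_n)\in(\R^d)^n$ by $gQ:=(g(q_1),\dots,g(q_n))$.

\begin{lem}\label{lem_tiling}
There are a nonempty $\sG$-invariant set $\sQ\subset(\R^d)^n$ and a measurable set $B\subset\R^d$ such that for every $Q\in\sQ$,
\begin{equation}\label{tiling}
\sum_{i=1}^n\Ii_B(q_i+v)=1\quad\text{for almost every }v\in\R^d.
\end{equation}
\end{lem}

In other words, the sets $B-q_i$ tile $\R^d$. Tijdeman's dilation lemma \cite{tijdeman} says that a tiling survives when the finite set of translations is multiplied by a suitable integer. We use it in the way developed in \cite{bhattacharya} and \cite{ggrt}, and we include the short proof.

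\begin{lem}\label{lem_arith}
Suppose that $n\ge2$. Put $N:=(n^2)!$ and $\Gamma:=(N^{-1}\Z)\setminus\Z$. There is $\xi\in\R^d$ such that for every $Q\in\sQ$ the set
\[
J(Q):=\{j:\ \xi\cdot(q_j-q_1)\in\Gamma\}
\]
is nonempty.
\end{lem}

The index $j$ may change as the configuration moves. The last lemma provides one index which works for all choices of the innovations.

\begin{lem}\label{lem_rigid}
Suppose that $n\ge2$ and that Assumption \ref{ass2}(c) or (d) holds. Then there is $Q\in\sQ$ with the following property. For infinitely many $t$, there are $j$ and $c\in\Gamma$ such that
\begin{equation}\label{locked}
\xi\cdot\big(g(q_j)-g(q_1)\big)=c\quad\text{for all }g\in\sG_t.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_prox}]
By Lemma \ref{lem_step}, only cases (c) and (d) remain. Suppose that $n\ge2$. Take $Q,t,j,c$ from Lemma \ref{lem_rigid}, put $u:=q_j-q_1$ and fix $g\in\sG_t$. Since $g\circ\tau_v\in\sG_t$ for all $v$, \eqref{locked} gives $\xi\cdot(g(x+u)-g(x))=c$ for all $x$. Hence
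\[
\xi\cdot\big(g(lu)-g(0)\big)=lc,\qquad l\in\N.
\]
By Assumption \ref{ass1}(ii), $|g(lu)|\le\theta^t\,l\,V(u)+C_g$ with $C_g$ independent of $l$. Letting $l\to\infty$, we obtain
\[
\frac1N\le|c|\le\theta^t|\xi|\max_iV(q_i-q_1).
\]
This is false for large $t$. Therefore $n=1$.

For any $y,y'$, the points $y+\eps_1$ and $y'+\eps_1$ have densities. So they a.s.\ lie in the only basin of $(\eps_2,\eps_3,\dots)$, and $|Y_t(y)-Y_t(y')|\to0$ a.s.
\end{proof}

\section{Applications}\label{sec_ex}

\begin{ex}[Threshold vector autoregression]
Let finitely many hyperplanes divide $\R^d$ into cells, and let $r(x)=A_jx+c_j$ on the $j$-th cell. Boundary points are assigned measurably to adjacent cells. Let Assumption \ref{ass1}(i),(ii) hold, and let the projections of $\eps_0$ on the normals of the hyperplanes have bounded densities.

The segment from $z+\eps_0$ to $z+\eps_0+u$ meets a hyperplane with probability at most $C|u|$. This gives \eqref{jump} with $\kappa=1$. If $z$ lies on none of the hyperplanes, the points $z+lu$ eventually stay in one open cell, so Assumption \ref{ass2}(b) holds. Thus Theorem \ref{thm_main} applies.

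In particular, if $\max_j\|A_j\|<1$, we may take $V=|\cdot|$, and $\lambda<0$. The natural representation then exists and has geometrically decaying dependence measure for all intercepts $c_j$, although $r$ is in general discontinuous.
\end{ex}

\begin{ex}[Two regimes with a steep slope]
Let $d=1$, $r(x)=\phi_1x$ for $x\le0$ and $r(x)=\phi_2x$ for $x>0$. Consider the region $\phi_1<1$, $\phi_2<1$, $\phi_1\phi_2<1$ of \cite{pw}, in which a slope may be arbitrarily negative. Assumption \ref{ass1}(ii) holds with $V(x)=a_1x^-+a_2x^+$, where $a_1,a_2\ge1$ satisfy $-\phi_1a_2<a_1$ and $-\phi_2a_1<a_2$.

Let $\eps_0$ be standard Cauchy. If $\phi_1\phi_2=0$, then $\lambda=-\infty$. Otherwise we use $|r'(x)|=|r(x)|/|x|$, stationarity and the identity $\E\log|y+\eps_0|=\frac12\log(1+y^2)$ to obtain
\[
\lambda=\E\log|r(X_0)|-\E\log|X_1|=-\tfrac12\,\E\log\big(1+r(X_0)^{-2}\big)<0.
\]
So the natural representation exists throughout the region, and $\delta_\nu(k)$ decays geometrically for every $\nu<1$.
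\end{ex}

\begin{ex}[Oscillating regression functions]
Let $r(x)=A_0x+A_1\sin(x)$, where the sine acts on each coordinate, $\|A_0\|<1$ and $A_1$ is arbitrary. Let $\eps_0$ be nondegenerate Gaussian. Assumptions \ref{ass1} and \ref{ass2}(c) hold, so $\lambda<0$ yields \eqref{rep} and geometric decay of $\delta_\nu(k)$ for all $\nu>0$.

The example of \cite{dt} is $d=1$, $r(x)=a\sin x$ and $\eps_0\sim N(0,1)$. Corollary \ref{cor_line} applies for every $a$. From
\[
\log|\cos x|=-\log2+\sum_{k\ge1}\frac{(-1)^{k+1}}k\cos(2kx),\qquad|\E\cos(2kX_0)|\le\exp(-2k^2),
\]
we get $|\lambda-\log(|a|/2)|\le0.1356$ for $a\ne0$. Hence a natural representation with geometric decay exists for $|a|\le1.74$ and does not exist for $|a|\ge2.3$.
\end{ex}

\section{Conclusion}\label{sec_concl}

For first-order autoregressions with additive noise, a negative Lyapunov exponent replaces the usual contraction assumptions. Results which require a geometrically decaying functional dependence measure can then be applied with the innovations of the model. For piecewise smooth models on the real line, the condition is also necessary.

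Two extensions are not covered. First, we do not know whether the condition on $\det Dr$ in Assumption \ref{ass2}(d) can be removed when $d\ge2$. It enters only in Lemma \ref{lem_rigid}. Second, the state space form of an autoregression of higher order has degenerate noise. Its configurations cannot be translated in all directions, so the tiling identity \eqref{tiling} is not available.

\section{Appendix}

\subsection{Proofs of Section \ref{sec_crit}}

\begin{proof}[Proof of Lemma \ref{lem_local}]
For $y\ne y'$ put $u_t:=Y_t(y')-Y_t(y)$ and $R:=(1\wedge|u_m|)/|u_0|$. Since $\rho\le1$ and $U\ge1$,
\begin{equation}\label{deltabound}
\Delta(y,y')\le\rho^{-\sigma}(1\wedge|y-y'|)^\sigma U(y)^{1/2},
\end{equation}
and $\Delta(y,y')<1$ implies $|u_0|<\rho$. By \eqref{deltabound}, \eqref{drift} and the Cauchy--Schwarz inequality, it suffices to show that
\begin{equation}\label{goal}
\E R^{2\sigma}\cdot\Big(\theta^{qm}+\frac K{U(y)}\Big)\le\frac14\qquad\text{whenever }0<|u_0|\le\rho.
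\end{equation}

\emph{Choice of constants.} Fix $c\in(0,-\lambda)$ and put $\eta:=1/(12(1+K))$. Choose $a>0$ with $\exp(-ac)\le\eta$. Put $A:=L^a$ and $\sK:=\{y:U(y)\le8K(A+1)\}$.

The densities of $y+\eps_1$ with respect to $\mu$, for $y\in\sK$, form a compact subset of $L^1(\mu)$ and are therefore uniformly integrable. Let $Z\sim\mu$ be independent of the innovations. Then there is $\eta'>0$ such that for all measurable sets $S$,
\begin{equation}\label{uac}
\IP\big((Z,\eps_2,\eps_3,\dots)\in S\big)\le\eta'\quad\Longrightarrow\quad\sup_{y\in\sK}\IP\big((y+\eps_1,\eps_2,\eps_3,\dots)\in S\big)\le\frac\eta A.
\end{equation}

Write $Y_m(y)=h_m(y+\eps_1)$, where the random map $h_m$ depends only on $\eps_2,\dots,\eps_m$. The points at which $r$ is evaluated in $h_m(Z)$ form a stationary trajectory. Hence $h_m$ is a.s.\ differentiable at $Z$, and $m^{-1}\log\|Dh_m(Z)\|\to\lambda$ a.s. Choose $m$ so large that
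\[
\IP\big(\|Dh_m(Z)\|\ge\exp(-cm)\big)<\eta',\qquad\theta^{qm}\le\frac1{8(A+1)},\qquad\frac am<q\wedge\kappa,
\]
and put $\sigma:=a/(2m)$. The universally measurable quantity
\[
\Lambda_\rho(x):=\sup_{0<|u|\le\rho}\frac{|h_m(x+u)-h_m(x)|}{|u|}
\]
satisfies $\Lambda_\rho(Z)\downarrow\|Dh_m(Z)\|$ a.s.\ as $\rho\downarrow0$. We can therefore choose $\rho\le1$ with
\[
\IP\big(\Lambda_\rho(Z)>\exp(-cm)\big)\le\eta',\qquad mL^{1+m\kappa}\rho^{\kappa-2\sigma}\le\eta.
\]

\emph{Proof of \eqref{goal}.} Let $F$ be the event that $|u_t|>L|u_{t-1}|$ for some $t\le m$. At the first such $t$ we have $|u_{t-1}|\le L^m|u_0|$. So \eqref{jump} gives $\IP(F)\le mL(L^m|u_0|)^\kappa$. Since $R\le1/|u_0|$, it follows that $\E[R^{2\sigma}\Ii_F]\le\eta$. Outside $F$ we have $R\le L^m$, that is, $R^{2\sigma}\le A$. Thus $\E R^{2\sigma}\le A+1$, which proves \eqref{goal} for $y\notin\sK$.

For $y\in\sK$, we use $R\le\Lambda_\rho(y+\eps_1)$ and \eqref{uac} to obtain
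\[
\E R^{2\sigma}\le\exp(-ac)+A\,\IP\big(R>\exp(-cm)\big)+\eta\le3\eta=\frac1{4(1+K)}.
\]
This again gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
\emph{Step 1: for each $(y,y')$ there is $k\ge1$ with $P^{km}\Delta(y,y')<1$.} The functions $P^j\Delta$ are continuous and vanish at $(0,0)$. So there is $\eta>0$ with $P^j\Delta(0,u)<1$ for $|u|<\eta$ and $1\le j\le m$. The laws of $z+\eps_1$ and $\eps_1$ are equivalent, hence also $P^j\Delta(z,z+u)<1$ for every $z$. Take $t$ from the definition of proximality, and choose $j\in\{1,\dots,m\}$ such that $m$ divides $t+j$. The claim follows from the Markov property.

\emph{Step 2: contraction.} Put $S(y,y'):=U(y)+U(y')$. By Lemma \ref{lem_local}, the continuous functions $P^{km}\Delta$ decrease in $k$. By Step 1 and compactness, there are a multiple $T$ of $m$ and $c\in(0,\frac12]$ such that $\theta^{qT}\le\frac14$ and $P^T\Delta\le1-c$ on $\{S\le8K\}$. On $\{\Delta<1\}$ we have $P^T\Delta\le\Delta/2$. Therefore
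\[
P^T\Delta\le(1-c)\Delta\ \text{ on }\{S\le8K\},\qquad P^T\Delta\le\Delta\ \text{ everywhere}.
\]
Choose $\beta>0$ with $(1-c)(1+2\beta K)<1$ and put $W:=1+\beta S$. By \eqref{drift}, $P^TS\le S/4+2K$. Hence
\[
P^TW\le(1+2\beta K)W\ \text{ everywhere},\qquad P^TW\le\frac{1+4\beta K}{1+8\beta K}\,W\ \text{ on }\{S>8K\}.
\]
By the Cauchy--Schwarz inequality, $\Phi:=(\Delta W)^{1/2}$ satisfies $P^T\Phi\le\gamma_0\Phi$ for some $\gamma_0<1$.

\emph{Step 3: intermediate times.} For $|y-y'|\le1$, \eqref{jump} and $2\sigma<\kappa$ give
\[
\E\big(1\wedge|Y_1(y)-Y_1(y')|\big)^{2\sigma}\le C|y-y'|^{2\sigma}.
\]
With \eqref{deltabound}, \eqref{drift} and the Cauchy--Schwarz inequality, this yields $P\Delta\le C\Delta$ on $\{\Delta<1\}$. The same bound is trivial on $\{\Delta=1\}$. Since also $PW\le CW$, we get $P\Phi\le C\Phi$. Thus $P^t\Phi\le C\gamma^t\Phi$ for all $t$ and some $\gamma<1$.

Finally, put $s:=\sigma/2<q/4$. The definitions of $\Delta$ and $W$ show that
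\[
C^{-1}|y-y'|^s\le\Phi(y,y')\le C|y-y'|^s(1+|y|+|y'|)^{3q/4}.
\]
Now \eqref{gmc} follows from \eqref{xy} and $|r(x)|\le C(1+|x|)$.
\end{proof}

\subsection{Proofs of Section \ref{sec_prox}}

\begin{proof}[Proof of Lemma \ref{lem_step}]
Call $u'$ a successor of $u$ if $u'=r(x+u)-r(x)$ for some $x$ such that $r$ is continuous at $x$ and at $x+u$. Every finite chain of successors starting from $y'-y$ is realized by some choice of innovations. The final difference depends continuously on the innovations at this choice, and the innovations have full support. So it suffices to find, for each $u\ne0$, a successor with $V(u')\le\frac{1+\theta}2V(u)$.

Let $z\in\R^d$ and $a_l:=(r(z+lu)-r(z))/l$. This is the average of the first $l$ increments of $r$ along $z,z+u,z+2u,\dots$. Since $V$ is homogeneous and Lipschitz,
\[
V(a_l)\le\theta V(u)+O(1/l).
\]
In case (b), take $z$ as given there. The increments have the same limit as $a_l$, so every sufficiently late increment is a suitable successor. In case (a), choose $z$ such that $r$ is continuous at every point of $z+[0,\infty)u$. The values of $r(x+u)-r(x)$ on this half-line form an interval, which contains every $a_l$. So $a_l$ is a suitable successor for large $l$.
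\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_basins}]
Let $M(\omega)$ be the largest $\mu$-measure of a basin of $\omega$, and $M(\omega):=0$ if there is none. The measure of the class of $x$ is jointly measurable in $(x,\omega)$, and $M(\omega)$ is its essential supremum in $x$. So $M$ is measurable.

\emph{$M$ is positive with positive probability.} Suppose that $\Delta(r(x),r(x'))<1$. Put
\[
\Delta_k:=\Delta\big(Y_{km}(r(x)),Y_{km}(r(x'))\big),\qquad T:=\inf\{k:\Delta_k=1\}.
\]
By Lemma \ref{lem_local}, $2^{k\wedge T}\Delta_{k\wedge T}$ is a nonnegative supermartingale. Hence $\IP(T<\infty)\le\Delta_0<1$, and $\Delta_k\to0$ a.s.\ on $\{T=\infty\}$. Since $r$ is Lipschitz, $x$ and $x'$ then merge. The pairs $(x,x')$ considered here form a neighborhood of the diagonal, so the claim follows from Fubini's theorem.

\emph{$M$ is constant.} Let $B$ be a basin of $\omega$ with $\mu(B)=M(\omega)$. For $v\in\R^d$, the set $B_v:=\{x:r(x)+v\in B\}$ is either empty or a class for the sequence $(v,\omega)$. Since $\mu$ is invariant,
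\begin{equation}\label{weight}
\int M(v,\omega)f_\eps(v)\,dv\ge\int\mu(B_v)f_\eps(v)\,dv=\mu(B)=M(\omega).
\end{equation}
The outer inequality is trivial if $M(\omega)=0$. Put $M_t:=M(\eps_t,\eps_{t+1},\dots)$. Then $\E[M_1\,|\,\eps_2,\eps_3,\dots]\ge M_2$. As $M_1$ and $M_2$ have the same law, equality holds a.s. It follows that $\E(M_1-M_2)^2=\E M_1^2-\E M_2^2=0$. By the zero-one law, $M$ is a.s.\ equal to a constant $M_*>0$.

\emph{Conclusion.} For almost every $\omega$, \eqref{weight} now shows that each of the finitely many basins $B$ of measure $M_*$ satisfies $\mu(B_v)=M_*$ for almost every $v$. For the stationary solution, let $F_t$ be the event that $X_t$ lies in a basin of $(\eps_{t+1},\eps_{t+2},\dots)$ of measure $M_*$. We have shown that $F_1\subset F_0$ up to a null set. Since $\IP(F_0)=\IP(F_1)\ge M_*$, ergodicity gives $\IP(F_0)=1$. So the basins of measure $M_*$ cover $\R^d$ up to a null set, and $n=1/M_*$.
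\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_tiling}]
For $Q\in(\R^d)^n$, let $\varphi(Q)$ be the probability that $q_1+\eps_1,\dots,q_n+\eps_1$ lie in $n$ different basins of $(\eps_2,\eps_3,\dots)$. Translates of an indicator function converge locally in measure, so $\varphi$ is continuous by dominated convergence. Integrating over $Q$ shows that $\varphi(Q^\circ)>0$ for some $Q^\circ$.

Each $q_i+\eps_1$ lies a.s.\ in some basin. Hence $\varphi(Q)$ is also the probability that $|Y_t(q_i)-Y_t(q_j)|\not\to0$ for all $i\ne j$. By the Markov property, $\varphi(Y_t(Q^\circ))$ is a martingale which converges a.s.\ to the indicator of this event. By \eqref{drift}, there is a compact set which contains $Y_t(Q^\circ)$ with probability at least $1-\varphi(Q^\circ)/2$, for every $t$. The supremum of $\varphi$ on this set is therefore $1$. So
\[
\sQ:=\{Q:\varphi(Q)=1\}
\]
is closed and nonempty.

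Since $f_\eps>0$, we have $Q\in\sQ$ if and only if, for almost every $\omega$, \eqref{tiling} holds for all basins $B$ of $\omega$. Thus $\sQ$ is invariant under translations. The identity $\varphi(Q)=\E\varphi(Y_1(Q))$ shows that $(r\circ\tau_v)Q\in\sQ$ for $Q\in\sQ$ and almost every $v$. By continuity this holds for every $v$, so $\sQ$ is $\sG$-invariant.

Finally, choose one $\omega$ and one basin $B$ of $\omega$ such that \eqref{tiling} holds on a countable dense subset of $\sQ$. By continuity of translations in $L^1_{loc}$, it holds on all of $\sQ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_arith}]
The function $f:=n\Ii_B-1$ is integer valued, nowhere zero and bounded by $n$. Its Fourier transform $\hat f$ is a nonzero tempered distribution. Fix $\xi$ in the support of $\hat f$.

Let $Q\in\sQ$ and define the operators $S_kh:=\sum_ih(kq_i+\cdot)$. By \eqref{tiling}, $S_1f=0$ almost everywhere. Suppose that $S_kf=0$, and let $p>n^2$ be prime. By the multinomial theorem, $S_k^p-S_{kp}$ is $p$ times an integer combination of translations. So $S_{kp}f$ takes values in $p\Z$ almost everywhere. As $|S_{kp}f|\le n^2<p$, we get $S_{kp}f=0$. By induction, $S_kf=0$ whenever all prime factors of $k$ exceed $n^2$. This includes $k=1+lN$ for all $l\ge0$.

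The Fourier transform of $S_kf$ is $\hat f$ multiplied by the smooth function $\zeta\mapsto\sum_ie(k\zeta\cdot q_i)$. This function must therefore vanish at $\xi$. With $\alpha_i:=\xi\cdot(q_i-q_1)$, we obtain
\[
\sum_{i=1}^ne(\alpha_i)\,e(lN\alpha_i)=0,\qquad l\ge0.
\]
Taking Ces\`aro means in $l$ gives $\sum_{i:N\alpha_i\in\Z}e(\alpha_i)=0$. The term $i=1$ equals $1$, so some other term of this sum differs from $1$. Its index belongs to $J(Q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_rigid}]
\emph{Case (c).} Fix any $Q\in\sQ$ and any $t$. By Lemma \ref{lem_arith}, the zero sets of the countably many analytic functions
\[
w\mapsto\xi\cdot\big(g_w(q_j)-g_w(q_1)\big)-c,\qquad j\le n,\ c\in\Gamma,
\]
cover $(\R^d)^{t+1}$. One of them has positive measure, so the corresponding function vanishes identically.

\medskip
\emph{Case (d). Step 1: a minimal index set.} For $Q\in\sQ$, consider the finite family $\sJ(Q):=\{J(gQ):g\in\sG\}$. Choose $Q^0$ for which $\sJ(Q^0)$ is minimal under inclusion, and put $\sQ_0:=\{gQ^0:g\in\sG\}$. Then $\sJ(Q)=\sJ(Q^0)$ for all $Q\in\sQ_0$. Let $J_0$ be an element of $\sJ(Q^0)$ which is minimal under inclusion. It is nonempty by Lemma \ref{lem_arith}.

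Since $\Gamma$ is closed, $J(Q')\subset J(Q)$ for $Q'$ near $Q$. By minimality of $J_0$,
\begin{equation}\label{open}
\{Q\in\sQ_0:J(Q)=J_0\}\quad\text{is relatively open in }\sQ_0.
\end{equation}

\emph{Step 2: a space of gradients.} For $Q\in\sQ_0$ define
\[
H(Q):=\operatorname{span}\big\{Dg(q_1)^\top\xi:\ g\in\sG,\ J(gQ)=J_0\big\}.
\]
The chain rule gives
\begin{equation}\label{chain}
Dg(q_1)^\top H(gQ)\subset H(Q),\qquad g\in\sG.
\end{equation}
Moreover,
\begin{equation}\label{lsc}
H(Q)\subset H(Q')\quad\text{for all }Q'\in\sQ_0\text{ sufficiently close to }Q.
\end{equation}
Indeed, let $J(gQ)=J_0$ and put $g':=g\circ\tau_{q_1-q_1'}$. Then $Dg'(q_1')=Dg(q_1)$, and $J(g'Q')=J_0$ for $Q'$ close to $Q$ by \eqref{open}. Finitely many $g$ suffice to span $H(Q)$, which proves \eqref{lsc}.

\emph{Step 3: $H$ depends only on time.} From now on, fix $Q\in\sQ_0$ for which $\dim H(Q)$ is minimal. Fix $t$ and write $Q(w):=g_wQ$ for $w\in(\R^d)^{t+1}$.

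The matrix $Dg_w(q_1)$ is invertible for a dense set of $w$. To see this, perturb $w_0,\dots,w_{t-1}$ one after another so that $r$ is evaluated only at regular points. For such $w$, \eqref{chain} gives $\dim H(Q(w))\le\dim H(Q)$. By \eqref{lsc} and density, this inequality holds for all $w$. By minimality it is an equality. Using \eqref{lsc} again, $w\mapsto H(Q(w))$ is locally constant. So it is equal to a fixed subspace $H_t$.

\emph{Step 4: differences are constant along $H_t$.} Let $j\in J_0$ and $u(w):=g_w(q_j)-g_w(q_1)$. We claim that $\zeta\cdot u(w)$ does not depend on $w$ if $\zeta\in H_t$.

Fix $w^*$, put $y:=g_{w^*}(q_1)$, and let $g\in\sG$ satisfy $J(gQ(w^*))=J_0$. Translate $Q(w)$ so that its first point is $y+v$, and then apply $g$. The result lies in $\sQ_0$ and is close to $gQ(w^*)$ if $(v,w)$ is close to $(0,w^*)$. By \eqref{open}, the continuous function
\[
(v,w)\mapsto\xi\cdot\big(g(y+v+u(w))-g(y+v)\big)
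\]
takes values in the discrete set $\Gamma$ near $(0,w^*)$. So it is constant there. Differentiating in $v$ and in $w$, we find
\[
Dg(y+u(w^*))^\top\xi=Dg(y)^\top\xi,\qquad Du(w^*)^\top Dg(y+u(w^*))^\top\xi=0.
\]
The vectors $Dg(y)^\top\xi$ span $H(Q(w^*))=H_t$. Hence $Du(w^*)^\top\zeta=0$ for all $\zeta\in H_t$. Since $w^*$ was arbitrary, the claim follows.

\emph{Step 5: conclusion.} We have $J_0\in\sJ(gQ)$ for every $g\in\sG$. So there are arbitrarily large $t$ and $g\in\sG_t$ with $J(gQ)=J_0$. Taking the identity map in the definition of $H(gQ)$ shows that $\xi\in H_t$. By Step 4, $\xi\cdot u(w)$ is constant. Its value lies in $\Gamma$ because $j\in J(gQ)$. This is \eqref{locked}.
\end{proof}

\subsection{Proofs of Section \ref{sec_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $\lambda<0$, then \eqref{gmc} follows from Theorems \ref{thm_crit} and \ref{thm_prox}. Conversely, let \eqref{gmc} hold. For $\mu$-almost every $x$, $r$ is differentiable at $x$, and so is $X_t(\cdot)$ a.s. Let $x'\to x$ along the coordinate directions. Fatou's lemma gives $\E\|DX_t(x)\|^s\le C_x\gamma^t$. Hence $\sum_t\gamma^{-t/2}\|DX_t(x)\|^s<\infty$ a.s., and $\lambda<0$.

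Now assume \eqref{gmc}. Its right-hand side is at most $C\gamma^t(1+|x|+|x'|)^q$. Let $Z_k$ be the value at time $0$ of the recursion started from $0$ at time $-k$. It is a function of $\eps_{-k+1},\dots,\eps_0$. The variable $X_{-k}\sim\mu$ is independent of these innovations and has a finite $q$-th moment. Thus $\E|X_0-Z_k|^s\le C\gamma^k$, and $Z_k\to X_0$ a.s. This proves \eqref{rep}.

We have $X_k=X_k(X_0)$ and $X_k^*=X_k(X_0^*)$ a.s., where $X_0^*=r(X_{-1})+\eps_0^*$. The pair $(X_0,X_0^*)$ has marginals $\mu$ and is independent of $\eps_1,\eps_2,\dots$. Therefore $\E|X_k-X_k^*|^s\le C\gamma^k$, which settles $\nu\le s$. Iterating Assumption \ref{ass1}(ii) gives $|X_0|\le C\sum_{j\ge0}\theta^j(1+|\eps_{-j}|)$ a.s. So $\E|X_0|^{\nu'}<\infty$, and $\E|X_k-X_k^*|^{\nu'}$ is bounded in $k$. The case $s<\nu<\nu'$ follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_line}]
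Assumption \ref{ass1}(iii) holds with $\kappa=1$, Assumption \ref{ass2}(a) holds, and $\lambda=\int\log|r'|\,d\mu$ by the ergodic theorem. So sufficiency follows from Theorem \ref{thm_main}.

For necessity we may assume $\lambda>-\infty$. Then $r'\ne0$ almost everywhere, so preimages of null sets under $r$ are null. Given all innovations except $\eps_0^*$, the variable $X_0^*$ has a density. Hence $u_t:=X_t^*-X_t\ne0$ a.s.\ for all $t\ge0$, as in \cite{dt}.

Let $\alpha$ be a H\"older exponent of $r'$. By the Borel--Cantelli lemma there is $\gamma<1$ such that a.s., for all large $t$,
\[
|u_t|\le\gamma^t,\qquad\operatorname{dist}(X_t,\text{thresholds})>\gamma^t,\qquad|r'(X_t)|\ge\gamma^{\alpha t/2}.
\]
These three bounds use the geometric decay of $\delta_\nu$, the bounded density of $\mu$ and the integrability of $\log|r'|$, respectively. They imply $u_{t+1}/u_t=r'(X_t)(1+o(1))$. Consequently
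\[
\lambda=\lim_{t\to\infty}\frac1t\log|u_t|\le\log\gamma<0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{barnsley} M.~F. Barnsley and J.~H. Elton. A new class of Markov processes for image encoding. \emph{Adv. Appl. Probab.} 20, 1988.

\bibitem{baxendale} P.~H. Baxendale. Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms. In \emph{Spatial Stochastic Processes}, Birkh\"auser, 1991.

\bibitem{bs} P.~H. Baxendale and D.~W. Stroock. Large deviations and stochastic flows of diffeomorphisms. \emph{Probab. Theory Related Fields} 80, 1988.

\bibitem{bhattacharya} S. Bhattacharya. Periodicity and decidability of tilings of $\Z^2$. \emph{Amer. J. Math.} 142, 2020.

\bibitem{df} P. Diaconis and D. Freedman. Iterated random functions. \emph{SIAM Rev.} 41, 1999.

\bibitem{dt} P. Doukhan and L. Truquet. Functional dependence and synchronous coupling in ergodic autoregressions. arXiv:2607.08567, 2026.

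\bibitem{elton} J.~H. Elton. A multiplicative ergodic theorem for Lipschitz maps. \emph{Stochastic Process. Appl.} 34, 1990.

\bibitem{fgs} F. Flandoli, B. Gess and M. Scheutzow. Synchronization by noise. \emph{Probab. Theory Related Fields} 168, 2017.

\bibitem{friedman} J. Friedman. On the road coloring problem. \emph{Proc. Amer. Math. Soc.} 110, 1990.

\bibitem{gs} K. Gelfert and G. Salcedo. Synchronization rates and limit laws for random dynamical systems. arXiv:2311.11338, 2023.

\bibitem{ggrt} J. Greb\'ik, R. Greenfeld, V. Rozho\v{n} and T. Tao. Measurable tilings by abelian group actions. \emph{Int. Math. Res. Not.}, 2023.

\bibitem{hms} M. Hairer, J.~C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149, 2011.

\bibitem{hsv} M. Hairer, A.~M. Stuart and S.~J. Vollmer. Spectral gaps for a Metropolis--Hastings algorithm in infinite dimensions. \emph{Ann. Appl. Probab.} 24, 2014.

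\bibitem{kingman} J.~F.~C. Kingman. Subadditive ergodic theory. \emph{Ann. Probab.} 1, 1973.

\bibitem{lejan} Y. Le Jan. \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23, 1987.

\bibitem{ms} E. Matias and E. Silva. Random iterations of maps on $\R^k$: asymptotic stability, synchronization and functional central limit theorem. arXiv:2001.04021, 2020.

\bibitem{mt} S.~P. Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem{newman} J. Newman. Necessary and sufficient conditions for stable synchronization in random dynamical systems. \emph{Ergodic Theory Dynam. Systems} 38, 2018.

\bibitem{pw} J.~D. Petruccelli and S.~W. Woolford. A threshold AR(1) model. \emph{J. Appl. Probab.} 21, 1984.

\bibitem{sv} M. Scheutzow and I. Vorkastner. Synchronization, Lyapunov exponents and stable manifolds for random dynamical systems. arXiv:1701.06853, 2017.

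\bibitem{steinsaltz} D. Steinsaltz. Locally contractive iterated function systems. \emph{Ann. Probab.} 27, 1999.

\bibitem{tijdeman} R. Tijdeman. Decomposition of the integers as a direct sum of two subsets. In \emph{Number Theory (Paris, 1992--1993)}, Cambridge University Press, 1995.

\bibitem{wu} W.~B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 2005.

\bibitem{wushao} W.~B. Wu and X. Shao. Limit theorems for iterated random functions. \emph{J. Appl. Probab.} 41, 2004.

\end{thebibliography}

\end{document}
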